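\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Geproci sets on space curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of $\PP^3$ is $(a,b)$-geproci if its general projection to a plane is a complete intersection of type $(a,b)$, where $a\le b$. Over any algebraically closed field, we determine all nondegenerate geproci sets which lie on a curve of degree at most $b$. They are the unions of groupoid orbits on skew lines, together with one explicit family on concurrent lines in positive characteristic.

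In characteristic $p>0$ we also show that the curve always exists once $b$ exceeds an explicit threshold. The threshold depends on $a$ and $p$ and is at most $(a-1)^2+1$. This determines all $(a,b)$-geproci sets with $b\ge(a-1)^2+1$. The only ones which lie on no curve of degree $a$ are the finite projective spaces $\PP^3(\FF_q)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$. A set $Z$ of $ab$ points of $\PP^3=\PP^3_K$ is \emph{$\{a,b\}$-geproci} if its projection $\overline Z$ from a general point is the transverse intersection of two plane curves of degrees $a$ and $b$. We write $(a,b)$-geproci when $a\le b$, and we call $Z$ \emph{nondegenerate} if it spans $\PP^3$.

A set $Z$ on skew lines $L_1,\dots,L_b$ is \emph{collinearly complete} if every line which meets $Z$ and at least three of the $L_i$ meets $\bigcup L_i$ only in points of $Z$. Equivalently, for $b\geq 3$, it is a union of orbits of the groupoid of projections between the lines. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond proved that a set of $a$ points on each of $b\ge3$ skew lines is $\{a,b\}$-geproci exactly when it is collinearly complete \cite[Theorem 3.0.3]{Skew}.

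Over $\mathbb C$ they also showed that it is enough to assume that $Z$ is nondegenerate and lies on some curve of degree at most $\max(a,b)$ \cite[Proposition 3.2.7]{Skew}. For $p>0$ this is false. The same authors have recently constructed geproci sets on concurrent lines, and have characterized them when the number of points on each line is a power of $p$ no smaller than the number of lines \cite[Theorem 3.4 and Proposition 5.1]{Conc}. See \cite{Fav} for a survey.

Our first main result, Theorem \ref{thmA}, treats all curves in all characteristics.
\begin{center}
\begin{minipage}{0.9\textwidth}
\it A nondegenerate set of $ab$ points on a curve of degree at most $\max(a,b)$ is $\{a,b\}$-geproci if and only if, after exchanging $a$ and $b$ if necessary, it is either a collinearly complete set of $a$ points on each of $b$ skew lines, or an $[a,b]$-bouquet.
\end{minipage}
\end{center}
Bouquets lie on concurrent lines and are defined by the vanishing of symmetric functions; see Definition \ref{bouquet}.

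Our second main result, Theorem \ref{thmB}, removes the hypothesis on the curve when $b$ is large. For $p>0$ and $a\ge2$, let $q$ be the largest of $1,p,p^2,\dots$ which is less than $a$, and put
\[
\beta(a)=\begin{cases}
a+q(a-2)&\text{if } a\notin\{p,p^2\},\\
a+(q+1)(a-2)&\text{if } a\in\{p,p^2\}.
\end{cases}
\]
The function $\beta$ is increasing and satisfies $\beta(a)\le(a-1)^2+1$.
\begin{center}
\begin{minipage}{0.9\textwidth}
\it Every $(a,b)$-geproci set with $b>\beta(a)$ lies on a curve of degree $a$. The same holds for $b=(a-1)^2+1$, with the single exception of $\PP^3(\FF_{a-1})$.
\end{minipage}
\end{center}

\subsection{Overview of Results}\

\medskip
$\bullet$ Which curves can occur?
\medskip

Only unions of skew lines and unions of concurrent lines (Proposition \ref{curves}). The proof compares the values of one form at two points with the same projection. The same comparison gives a short new proof of the criterion for skew lines (Proposition \ref{skew}).

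\medskip
$\bullet$ For which types does the complex description fail?
\medskip

There is an $[a,b]$-bouquet exactly when $3\le b\le a$ and $a$ is divisible by a power of $p$ which is at least $b-1$. Thus $a$ need not be a power of $p$. If $p\nmid\max(a,b)$, only skew lines occur.

\medskip
$\bullet$ Are the numerical hypotheses sharp?
\medskip

For every $p>0$, Theorem \ref{thmA} fails for curves of degree $\max(a,b)+1$ (Example \ref{sharpA}). The bound $\beta(a)$ is attained whenever $a-1=p^e$ with $e\ge1$ (Example \ref{sharpB}). We do not claim that it is attained for all $a$.

\medskip
$\bullet$ What are the $(3,b)$-geproci sets?
\medskip

This was raised in \cite[Remark 3.1.4]{Skew}. For $b\ge5$, Corollary \ref{cor} shows that the nondegenerate ones are the grids, the sets of $b\equiv0\pmod p$ points with sum zero on each of three concurrent noncoplanar lines, and $\PP^3(\FF_2)$.

\section{Space curves containing geproci sets}

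Write $\PP^3=\PP(V)$, and let $\widehat C\subset V$ be the affine cone over a curve $C$. A \emph{cone} with vertex $P=[v]$ is a nonzero form $F$ with $F(x+tv)=F(x)$, or the surface which it defines. Cones with vertex $P$ correspond to curves in the plane of projection. An overbar denotes projection from a general point.

\begin{definition}\label{bouquet}
Let $p>0$, let $L_1,\dots,L_b$ be noncoplanar lines through a point $O$, and let $a$ be divisible by some power $p^e\ge b-1$. Choose an affine coordinate $t$ on each $L_i\setminus\{O\}$. An \emph{$[a,b]$-bouquet} is a set $Z$ of $a$ points on each $L_i\setminus\{O\}$ such that, for every $i$,
\[
\prod_{z\in Z\cap L_i}(t-t(z))=t^a+(\text{terms of degree at most } a-b+1).
\]
\end{definition}

The choice of coordinate does not matter, since $(t+c)^a-t^a$ has degree at most $a-p^e$. If $a=b-1$, the polynomial above is a $p$th power, so there is no bouquet. If $a\ge b$, the roots of $t^a-t$ give one.

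\begin{theorem}\label{thmA}
Let $Z\subset\PP^3$ be a nondegenerate set of $ab$ points lying on a curve of degree at most $\max(a,b)$. Then $Z$ is $\{a,b\}$-geproci if and only if, after exchanging $a$ and $b$ if necessary, one of the following holds:
\begin{enumerate}
\item[(I)] $Z$ is a collinearly complete set of $a$ points on each of $b\ge2$ skew lines;
\item[(II)] $p>0$ and $Z$ is an $[a,b]$-bouquet.
\end{enumerate}
In that case every curve of least degree containing $Z$ is a union of lines as in {\rm(I)} or {\rm(II)}.
\end{theorem}

The proof is at the end of \S\ref{lines}.

\subsection{The shape of the curve}

Let $C$ be a reduced curve of degree $b$. We say that a finite set $Z$ is \emph{cut on $C$ in degree $a$} if, for general $P$, there is a cone $F_P$ of degree $a$ with vertex $P$ whose scheme-theoretic intersection with $C$ is $Z$. By B\'ezout's Theorem, $Z$ is then $\{a,b\}$-geproci. The following converse is essentially \cite[Lemma 3.2.4]{Skew}.

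\begin{lemma}\label{reduction}
Let $Z$ be $\{a,b\}$-geproci and let $C$ be a curve of least degree containing $Z$. If $\deg C\le\max(a,b)$, then, after exchanging $a$ and $b$ if necessary, $\deg C=b$ and $Z$ is cut on $C$ in degree $a$. Moreover, $C$ is smooth at the points of $Z$.
\end{lemma}

\begin{proof}
The curve $C$ is reduced. The line joining a fixed smooth point of $C$ to a general point meets $C$ only there, and transversely. Hence $C\to\overline C$ is birational, in every characteristic.

Write $\overline Z=A\cap B$ with $\deg A\le\deg B$. If $A\subset\overline C$, then $A$ is the image of a subcurve of $C$, and this subcurve contains $Z$ because the projection is general. By minimality $A=\overline C$. If $A\not\subset\overline C$, then $\overline C$ has an equation $uA+vB$ with $v$ a nonzero constant, and so $\overline Z=A\cap\overline C$. In both cases $\overline C$ can be taken as one of the two curves defining $\overline Z$. It is therefore smooth along $\overline Z$, and $C\to\overline C$ is an isomorphism over these points.
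\end{proof}

\begin{lemma}\label{join}
Let $B,B'$ be irreducible curves, possibly equal, whose union spans $\PP^3$. Then the map $\widehat B\times\widehat{B'}\to V$, $(x,y)\mapsto x-y$, is dominant.
\end{lemma}

\begin{proof}
Otherwise the join $J$ of $B$ and $B'$ is an irreducible surface. It then equals the cone over $B'$ from a general point of $B$, and also the cone over $B$ from a general point of $B'$. The vertices of $J$ form a linear space contained in $J$. This space contains $B\cup B'$, which is absurd.
\end{proof}

\begin{proposition}\label{curves}
Let $Z$ be nondegenerate and cut on $C$ in degree $a$. Then $C$ is a union of skew lines or a union of concurrent lines.
\end{proposition}

\begin{proof}
Since $Z$ is nondegenerate, $a\ge2$. Fix one form $F$ of degree $a$ which cuts $Z$ on $C$. For general $P$, the quotient $F_P/F$ is a nowhere vanishing regular function on $C$. So for each connected component $D$ of $C$ there is $\lambda_D(P)\in K^*$ with
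\begin{equation}\label{prop}
F_P=\lambda_D(P)\,F\quad\text{on }\widehat D.
\end{equation}

Let $B,B'$ be irreducible components of $D$, possibly equal, and suppose that they span $\PP^3$. For general $(x,y)\in\widehat B\times\widehat{B'}$ the point $P=[x-y]$ is general, by Lemma \ref{join}. Since $F_P(x)=F_P(y)$, equation \eqref{prop} gives $F(x)=F(y)$. This is impossible, because $F$ is not constant on $\widehat B$. So $B\cup B'$ always lies in a plane. It follows that $D$ is a plane curve or a union of concurrent lines. If $C$ is connected we are done.

Suppose that $C$ is disconnected and that some connected component is not a line. That component contains a plane curve $E$ which is either irreducible of degree at least $2$ or a pair of lines. Let $\Pi$ be the plane of $E$, and let $E'$ be an irreducible component of another connected component. Then $E'$ is a plane curve disjoint from $E$, so $E'\not\subset\Pi$.

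The map $\delta\colon\widehat E\times\widehat{E'}\to V$, $(x,y)\mapsto x-y$, is finite because $E\cap E'=\emptyset$. It is flat because its source is Cohen--Macaulay of dimension $4$. Thus $F(x)$ and $F(y)$ are sections of the vector bundle $\delta_*\OO$. By \eqref{prop} they are linearly dependent at a general point of $V$, and hence at every point. In other words, they are linearly dependent on every scheme-theoretic fiber of $\delta$.

We now specialize the center of projection, as in \cite[Proposition 3.2.6]{Skew}. Since $E'$ contains $a\deg E'$ points of $Z$, one of them, $[w]$, is not on $\Pi$. Let $E_1$ be a component of $E$, let $x_1\in\widehat{E_1}$ be general, and put $v=x_1-w$. Then $R=[v]$ is a general point of the cone over $E_1$ with vertex $[w]$. Since $F(x_1)\ne0=F(w)$, the function $F(y)$ must vanish on the scheme $\delta^{-1}(v)$.

Let $\ell$ be an equation of $\Pi$, and let $S$ be the cone over $E$ with vertex $R$. The fiber $\delta^{-1}(v)$ is defined in $\widehat{E'}$ by $\ell(y)=-\ell(v)$ and $S(y)=0$. As $\ell(v)\neq0$ and $E'\cap S\cap\Pi=\emptyset$, the map $y\mapsto[y]$ identifies it with $E'\cap S$. Hence $E'\cap S$ is a subscheme of $Z$, and it consists of $\deg E\cdot\deg E'$ distinct points.

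If $E$ is irreducible, then $R$ lies on the cone over $E$ from some point of $Z\setminus\Pi$ other than $[w]$. Since $R$ is general, the cone over $E$ from $[w]$ has a second vertex. It is then a plane, contrary to $\deg E\ge2$. If $E=E_1\cup E_2$ is a pair of lines, then $R$ lies on one of the finitely many planes joining $E_2$ to a point of $Z\cap E'$. None of them is the plane $\langle[w],E_1\rangle$, in which $R$ is general. Both cases are impossible, so every connected component is a line.
\end{proof}

\subsection{Skew lines and concurrent lines}\label{lines}

We first reprove the criterion of \cite[Theorem 3.0.3]{Skew} in the form that we need.

\begin{proposition}\label{skew}
A set $Z$ of $a$ points on each of $b\ge2$ skew lines $L_i$ is cut on $C=\bigcup L_i$ in degree $a$ if and only if it is collinearly complete.
\end{proposition}

\begin{proof}
Let $f_i$ be a binary form defining $Z\cap L_i$. The curve $\overline C$ has only nodes, none of them in $\overline Z$, and every section of $\OO_{\overline C}(a)$ extends to the plane. So $F_P$ exists exactly when suitable nonzero multiples $\lambda_if_i$ agree at the nodes. Such scalars exist if and only if they exist for every three of the lines.

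For three lines write $V=U\otimes W$ and $\widehat{L_i}=U\otimes w_i$, where $w_1+w_2+w_3=0$. The transversals are the lines $\PP(u\otimes W)$, and we regard the $f_i$ as forms on $U$. A general vector can be written as
\[
v=u_2\otimes w_1-u_1\otimes w_2=u_3\otimes w_2-u_2\otimes w_3=u_1\otimes w_3-u_3\otimes w_1
\]
with $u_1+u_2+u_3=0$. For $P=[v]$, the conditions at the nodes are $\lambda_if_i(u_j)=\lambda_jf_j(u_i)$. They can be solved if and only if
\[
\frac{f_3}{f_2}(u_1)\cdot\frac{f_1}{f_3}(u_2)\cdot\frac{f_2}{f_1}(u_3)=1.
\]
The points $[u_1],[u_2],[u_3]$ vary independently in $\PP(U)$. So this holds for general $v$ exactly when $f_1,f_2,f_3$ are proportional, which is collinear completeness.
\end{proof}

The next lemma is a restatement of \cite[Lemma 3.2]{Conc}, and we repeat its proof. Brackets denote determinants.

\begin{lemma}\label{vdm}
Let $u_1,\dots,u_s\in K^3$ represent distinct points of $\PP^2$, not all collinear. Then the rational functions $1/\prod_{l\ne i}[u,u_i,u_l]$ of $u$, for $1\le i\le s$, are linearly independent.
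\end{lemma}

\begin{proof}
Take a linear relation and an index $i$. Let $M$ be a line through $[u_i]$ which contains exactly $m\ge2$ of the points. The terms belonging to these points have a pole of order $m-1$ along $M$, and the others have none. Multiply by $M^{m-1}$ and restrict to $M$. The $i$th function now has a pole of order $s-m>0$ at $[u_i]$, where all the others are regular. Hence its coefficient is zero.
\end{proof}

\begin{proposition}\label{concurrent}
Let $L_1,\dots,L_b$ be noncoplanar lines through $O$, and let $Z$ consist of $a\ge2$ points on each $L_i\setminus\{O\}$. Then $Z$ is cut on $\bigcup L_i$ in degree $a$ if and only if $p>0$ and $Z$ is an $[a,b]$-bouquet.
\end{proposition}

\begin{proof}
Write $V=K\oplus U$, with $O=(1:0)$ and $L_i\setminus\{O\}=\{(t:u_i)\mid t\in K\}$. Let $f_i(t)$ be the monic polynomial defining $Z\cap L_i$. For general $\varphi\in U^*$ and $u\in U$, the point $P=(\varphi(u):u)$ is general. The cones of degree $a$ with vertex $P$ which miss $O$ are, up to a scalar, the forms
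\[
\sum_{j=0}^a(x_0-\varphi)^{a-j}g_j,\qquad g_0=1,
\]
where $g_j$ is a binary form of degree $j$ on $U/Ku$. Such a cone cuts out $Z$ exactly when $g_j(u_i)=c_{ij}(\varphi)$ for all $i,j$, where
\[
f_i(t+\varphi(u_i))=\sum_jc_{ij}(\varphi)\,t^{a-j}.
\]
For $j\ge b-1$ we can always find $g_j$ by Lagrange interpolation. If $Z$ is a bouquet, we take $g_j=0$ for $1\le j\le b-2$ and obtain the required cone.

Conversely, assume that the cones exist, and let $1\le j\le\min(a,b-2)$. Any given index belongs to a set $J$ of $j+2$ indices whose vectors $u_i$ span $U$. The Lagrange relation among $j+2$ values of $g_j$ reads
\[
\sum_{i\in J}\frac{c_{ij}(\varphi)}{\prod_{l\in J\setminus\{i\}}[u,u_i,u_l]}=0 .
\]
The numerators do not depend on $u$. By Lemma \ref{vdm}, $c_{ij}(\varphi)=0$ for general $\varphi$, and hence for all $\varphi$.

Take $\varphi=0$. Since $f_i\ne t^a$, we get $a\ge b-1$ and $\deg(f_i-t^a)\le a-b+1$. It follows that $c_{ij}(\varphi)=\binom aj\varphi(u_i)^j$ for $1\le j\le b-2$, so these binomial coefficients vanish in $K$. The case $j=1$ shows that $p>0$ and $p\mid a$. If $p^e$ is the largest power of $p$ dividing $a$, then $\binom a{p^e}\ne0$ in $K$, and so $p^e\ge b-1$.
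\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The sets in (I) and (II) are geproci by Propositions \ref{skew} and \ref{concurrent}. Conversely, let $Z$ be geproci and let $C$ be a curve of least degree containing it. By Lemma \ref{reduction} and Proposition \ref{curves}, we may assume that $C$ consists of $b$ skew lines or of $b$ concurrent noncoplanar lines, and that $Z$ is cut on $C$ in degree $a$ and avoids its singular point, if any. The same two propositions then give (I) or (II).
\end{proof}

\section{Geproci sets which lie on no curve of degree $a$}

From now on $p>0$.

\begin{theorem}\label{thmB}
Let $Z$ be an $(a,b)$-geproci set which lies on no curve of degree $a$.
\begin{enumerate}
\item[(a)] We have $a\ge3$ and $b\le\beta(a)\le(a-1)^2+1$.
\item[(b)] If $b=(a-1)^2+1$, then $a-1$ is a power of $p$ and $Z$ is projectively equivalent to $\PP^3(\FF_{a-1})$.
\end{enumerate}
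\end{theorem}

The proof is at the end of \S\ref{extremal}. Together with Theorem \ref{thmA} and Example \ref{sharpB}, it gives the following classification.

\begin{corollary}\label{cor}
Let $a\ge2$ and $b>\beta(a)$. The nondegenerate $(a,b)$-geproci sets are exactly the collinearly complete sets of $b$ points on each of $a$ skew lines and the $[b,a]$-bouquets. For $a\geq3$ and $b=(a-1)^2+1$ the list is the same, with the projective images of $\PP^3(\FF_{a-1})$ added when $a-1$ is a power of $p$.
\end{corollary}

\subsection{Plane sections}

It is convenient to use generic points, with coordinates in a large algebraically closed extension $\Omega$ of $K$. Let $P$ be the generic point of $\PP^3$. If $Z$ is $(a,b)$-geproci and $a<b$, there is a unique cone $F$ of degree $a$ with vertex $P$ containing $Z$. By semicontinuity, every point is the vertex of some cone of degree $a$ containing $Z$. Until the proof of Theorem \ref{thmB} we put $n=a-1$ and assume:
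\begin{itemize}
\item[(H)] $Z$ is $(a,b)$-geproci with $2\le a<b$, the cone $F$ is irreducible over $\Omega$, and $Z$ lies on no curve of degree $a$.
\end{itemize}

\begin{lemma}\label{nocurve}
The cone $F$ contains no curve defined over $K$. Hence a curve of degree $d$ defined over $K$ contains at most $ad$ points of $Z$.
\end{lemma}

\begin{proof}
Suppose that $F$ contains an irreducible $K$-curve $B$. Then $F$ is the cone over $B$ and $\deg B=a$. Since $P$ is generic, every $K$-point of this cone lies on $B$. So $Z\subset B$, contrary to (H).
\end{proof}

\begin{lemma}\label{count}
Let $T$ be a line or a plane defined over $K$, with generic point $R$. Let $S$ be an irreducible cone of degree $d$ with vertex $R$, other than a plane containing $T$. Put $Y=(Z\cap S)\setminus T$. Then $|Y|\le\max(ad,d^3)$. If $|Y|=d^3>ad$, then $Y$ is a complete intersection of three surfaces of degree $d$.
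\end{lemma}

\begin{proof}
The base locus of $[I_Y]_d$ is defined over $K$ and lies in $S$. Suppose first that the points of $Y$ are isolated in it. Then they are irreducible components of the intersection of three general members of $[I_Y]_d$. The degrees of all components of this intersection add up to at most $d^3$ \cite[Example 12.3.1]{Ful}, and both assertions follow.

Otherwise $S$ contains an irreducible $K$-curve $B\not\subset T$, and $S$ is the cone over $B$ with vertex $R$. For a $K$-point $y\notin T$, let $J_y$ be the closure of the union of the lines joining $y$ to the points of $B\setminus\{y\}$. We claim that $R\notin J_y$. Otherwise $J_y$ contains $T$, and hence $\langle y,T\rangle$. Then $J_y$ is a plane containing $T$ and $B$, so it equals $S$, which was excluded.

Applied to a smooth point $y$ of $B\setminus T$, the claim shows that projection from $R$ is birational on $B$. So $\deg B=d$. Applied to the points of $Y$, it shows that $Y\subset B$. Hence $|Y|\le ad$ by Lemma \ref{nocurve}.
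\end{proof}

\begin{lemma}\label{CB}
Let $X$ be a set of more than $n^2+n+1$ points lying on two plane curves of degree $a$ with no common component. Then $\dim[I_X]_a=2$.
\end{lemma}

\begin{proof}
Let $X'$ be residual to $X$ in the intersection of the two curves. The Cayley--Bacharach theorem \cite[Theorem 3]{DGO} gives $\dim[I_X]_a-2=h^1(\mathcal I_{X'}(a-3))$. This is zero, because $X'$ has length at most $a-2$.
\end{proof}

\begin{proposition}\label{planes}
Let $\Pi$ be a plane defined over $K$, and put $X=Z\cap\Pi$ and $A=Z\setminus\Pi$.
\begin{enumerate}
\item[(a)] We have $|X|\le n^2+n+1$.
\item[(b)] If $|X|>a$, then $|A|\le n\max(a,n^2)$. If moreover $n\ge2$ and $|A|=n^3$, then $A$ is a complete intersection of three surfaces of degree $n$, and every point of $\Pi$ is the vertex of a cone of degree $n$ containing $A$.
\item[(c)] We have $a\ge3$.
\end{enumerate}
\end{proposition}

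\begin{proof}
(a) The curve $F\cap\Pi$ is irreducible and contains $X$. By Lemma \ref{nocurve}, the system of curves of degree $a$ in $\Pi$ through $X$ has no fixed component. So $|X|\le a^2$, and $A$ contains two distinct points $z,z'$.

If (a) fails, the system is a pencil $\langle f,g\rangle$ by Lemma \ref{CB}. Identify $\PP^3\setminus\Pi$ with $K^3$, so that $z$ projects to $[z-P]\in\Pi$. The function $\rho=f/g$ satisfies $\rho(z-P)=\rho(z'-P)$. As $P$ is generic, $\rho$ is invariant under translation by $z'-z$. Since $\rho$ is homogeneous, it is also invariant under translation by every multiple of $z'-z$. Then $F\cap\Pi$ contains the line through $[z-P]$ and $[z'-z]$, a contradiction.

(b) Take a cone of degree $a$ containing $Z$ whose vertex is the generic point of $\Pi$. It contains more than $a$ lines of $\Pi$, so it contains $\Pi$. Its other components cover $A$, and their degrees add up to at most $n$. Lemma \ref{count} gives the bound. If $n\ge2$, then $n^2>a$, so $|A|=n^3$ forces a single component of degree $n$. The remaining assertions follow from Lemma \ref{count} and semicontinuity.

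(c) If $a=2$, apply (a) and (b) to a plane through three points of $Z$. This gives $|Z|\le3+2$, whereas $|Z|=2b\ge6$.
\end{proof}

\subsection{Differentiating the cone}

We now differentiate $F$ with respect to its vertex. Differentiating a family in this way is the method of foci, familiar from the lifting problem for hyperplane sections \cite{CC}. Powers of $p$ also enter Bonacini's bounds for that problem \cite{Bon}.

\begin{proposition}\label{bound}
Under hypothesis {\rm(H)} we have $b\le\beta(a)$.
\end{proposition}

Since $\beta(a)\ge2a-2$, we assume in this subsection that $b\ge2a-1$. Choose coordinates with $Z\subset\{x_0\ne0\}$. Put $P=(1:t_1:t_2:t_3)$, $k=K(t_1,t_2,t_3)$ and $y_i=x_i-t_ix_0$. By uniqueness, $F=\phi(y_1,y_2,y_3)$ for a form $\phi$ with coefficients in $k$. Let $D$ be the plane curve $\phi=0$. It is geometrically integral, and it is smooth along $\overline Z$.

For a multi-index $\alpha$, let $\partial^\alpha$ be the Hasse derivative with respect to $t$. Thus $\partial^\alpha c$ is the coefficient of $v^\alpha$ in $c(t+v)$. It acts on $k[x_0,\dots,x_3]$ through the coefficients, and we write $\partial_1,\partial_2,\partial_3$ for the operators of order $1$. We use two facts.
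\begin{enumerate}
\item[(i)] If $g$ vanishes on $Z$, then so does $\partial^\alpha g$, because the points of $Z$ are defined over $K$.
\item[(ii)] If $g$ has multiplicity $s$ at $P$ and initial form $g_s(y)$, then $\partial^\alpha g$ has multiplicity at least $s-|\alpha|$. Its part of that degree is $(-1)^{|\alpha|}\partial_y^\alpha g_s$, where $\partial_y^\alpha$ is the Hasse derivative in $y$. This follows from the Leibniz rule.
\end{enumerate}
In particular
\[
F_i:=\partial_iF=\psi_i(y)-x_0\phi_i(y),
\]
where $\phi_i=\partial\phi/\partial y_i$ and $\psi_i$ has degree $a$.

\begin{lemma}\label{gamma}
There is a geometrically integral curve $\Gamma\supset Z$ over $k$ whose ideal $I$ contains $F,F_1,F_2,F_3$ and is generated by them at the generic point of $\Gamma$. If $\mu\ge0$ is the multiplicity of $\Gamma$ at $P$, then $\deg\Gamma=a+\mu$ and $\mu\le(a-1)^2$. Moreover,
\begin{equation}\label{minors}
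\phi_jF_i-\phi_iF_j\in(F)\quad\text{for all } i,j.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=(\psi_1,\psi_2,\psi_3)$. By (i), $\psi=x_0\nabla\phi$ at the points of $Z$. By Euler's formula, $y\cdot\nabla\phi=0$ on $D$. So the form $y\cdot\psi$ vanishes on $\overline Z$. Its degree is $a+1<b$, so it vanishes on $D$. Hence $\psi\times\nabla\phi=\lambda y$ on $D$ for some section $\lambda$ of $\OO_D(2a-2)$. This section vanishes on $\overline Z$ and $2a-2<b$, so $\lambda=0$. This proves \eqref{minors}.

Over the smooth locus of $D$, the equations $F=F_1=F_2=F_3=0$ therefore define a section of the cone, given by $x_0=\psi_j/\phi_j$ wherever $\phi_j\ne0$. Let $\Gamma$ be its closure. It contains $Z$ and projects birationally from $P$ onto $D$, so $\deg\Gamma=a+\mu$.

Two of the $\phi_i$ are linearly independent. Otherwise we could change coordinates so that $\phi_1=\phi_2=0$. Then $y_3\phi_3=a\phi$, and $D$ would be reducible or everywhere singular. So $F$ and two of the $F_i$ span a net of surfaces containing $\Gamma$, with no fixed component. The planes which are components of members of this net form a family of dimension at most $2$. Hence the net restricts injectively to a general plane. Lemma \ref{CB} gives $\deg\Gamma\le n^2+n+1$, that is, $\mu\le n^2$.
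\end{proof}

\begin{lemma}\label{order}
Some operator $\partial^\alpha$ does not preserve $I$. The least order $r$ of such an operator is a power of $p$, possibly $1$, and $r\le q$. We have $\mu>0$ and
\begin{equation}\label{bezout}
ab\le a^2+s\mu,
\end{equation}
where $s=r$ if $\partial^\alpha F\notin I$ for some $|\alpha|=r$, and $s=r+1$ otherwise.
\end{lemma}

\begin{proof}
If all $\partial^\alpha$ preserved $I$, those with $\alpha\ne0$ would annihilate the reduced echelon basis of each graded piece of $I$. Then $\Gamma$ would be defined over $K$, contrary to Lemma \ref{nocurve}. If $|\alpha|$ is not a power of $p$, then $\partial^\alpha$ is a scalar multiple of a composite of operators of lower order. So $r$ is a power of $p$.

Let $|\alpha|=r$ with $\partial^\alpha I\not\subset I$. For $g\in I$ and any $h$, the Leibniz rule gives $\partial^\alpha(hg)\equiv h\,\partial^\alpha g \pmod I$. For every $g\in I$ there is $h\notin I$ with $hg\in(F,F_1,F_2,F_3)$. Hence one of $\partial^\alpha F,\partial^\alpha F_1,\partial^\alpha F_2,\partial^\alpha F_3$ is not in $I$.

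By (i) and (ii) we obtain a surface of degree $a$ which contains $Z$, does not contain $\Gamma$, and has multiplicity at least $a-s$ at $P$. Intersecting it with $\Gamma$ gives $a(a+\mu)\ge ab+(a-s)\mu$, which is \eqref{bezout}. As $b>a$, it follows that $\mu>0$, that is, $P\in\Gamma$.

Finally, let $y^\gamma$ be a monomial occurring in some $\phi_i$. By (ii), $\partial^\gamma F_i$ does not vanish at $P$, so it is not in $I$. Hence $r\le a-1$, and so $r\le q$.
\end{proof}

\begin{lemma}\label{smallp}
We have $p\le a$.
\end{lemma}

\begin{proof}
Set $x_0=1$, and let $(\OO,\mathfrak m)$ be the local ring of $k[x_1,x_2,x_3]$ at $I$. We may assume $\phi_3\ne0$, so that $h_i=\phi_i/\phi_3\in\OO$. By \eqref{minors} we have
\begin{equation}\label{relation}
F_i=h_iF_3+u_iF\quad\text{with } u_i\in\OO\qquad(i=1,2),
\end{equation}
and so $\mathfrak m=(F,F_3)$.

Consider the derivations $\delta_i=\partial_i-h_i\partial_3$, which satisfy $\delta_iF=u_iF$. Applying $\partial_3$ to \eqref{relation} gives $\delta_iF_3\in\mathfrak m$. So $\delta_i$ preserves $\mathfrak m$. Applying $\partial/\partial x_j$ to \eqref{relation} gives $\delta_i\phi_j\equiv u_i\phi_j\pmod{\mathfrak m}$ for $j=1,2,3$. So $\delta_ih_1$ and $\delta_ih_2$ lie in $\mathfrak m$.

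For $c_1,c_2\in K$, write $\delta=c_1\delta_1+c_2\delta_2=\sum v_l\partial_l$, where $v=(c_1,c_2,-c_1h_1-c_2h_2)$. Since $\delta\mathfrak m\subset\mathfrak m$ and $\delta v_l\in\mathfrak m$, we may treat the $v_l$ as constants when we compute powers of $\delta$ modulo $\mathfrak m$. Thus
\[
0\equiv\delta^aF\equiv a!\,\Theta(v)\pmod{\mathfrak m},\qquad\text{where }\ \Theta(v)=\sum_{|\alpha|=a}v^\alpha\,\partial^\alpha F .
\]
If $p>a$, it follows that the ternary form $\Theta$ vanishes on a line at the generic point of $\Gamma$. This is a closed condition on the coefficients of $\Theta$, which are regular at $P\in\Gamma$. So it also holds at $P$. But there $\Theta(v)=\phi(-v)$ by (ii), and $\phi$ is irreducible of degree $a\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
We use the following remark: if $m<a$ and $ab\le a^2+m(a-1)^2$, then $b\le a+m(a-2)$, because $b$ is an integer.

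By Lemmas \ref{gamma} and \ref{order} we have $ab\le a^2+s(a-1)^2$ with $s\le q+1$. This settles the case $s\le q$. It also settles the case $a\in\{p,p^2\}$, where $q+1<a$. So assume $s=q+1$ and $a\notin\{p,p^2\}$. Then $r=q$, and $\partial^\alpha F\in I$ whenever $|\alpha|=q$. By Lemma \ref{smallp} we have $p<a$, so $q\ge p$ and $a\le pq\le q^2$.

Since $\phi$ is not a $p$th power, it has a monomial $y^\gamma$ with all $\gamma_l<pq$. Expanding the $\gamma_l$ in base $p$ writes $a$ as a sum of powers of $p$, each at most $q$. If we add these in decreasing order, one of the partial sums is exactly $q$. By Lucas's Theorem this gives $\alpha$ with $|\alpha|=q$ and $\binom\gamma\alpha\ne0$ in $K$. So $\partial^\alpha F\in I$ has the nonzero initial form $\pm\partial_y^\alpha\phi$, of degree $a-q$.

Two surfaces with coprime initial forms at $P$ meet in a curve whose multiplicity at $P$ is the product of their multiplicities. We distinguish two cases.

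Suppose $p\mid a$. Using $F$ and $\partial^\alpha F$ we get $\mu\le a(a-q)$. As $a\ne p^2$, we have $a\le q^2-q$. So \eqref{bezout} gives
\[
b\le a+(q+1)(a-q)\le a+q(a-2).
\]

Suppose $p\nmid a$. By Euler's formula the $\phi_i$ have no common factor. Using $\partial^\alpha F$ and a general linear combination of the $F_i$, we get $\mu\le(a-1)(a-q)$. Since $a\le q^2$, we have $(q+1)(a-q)\le q(a-1)$. So \eqref{bezout} gives $ab\le a^2+q(a-1)^2$, and the remark applies.
\end{proof}

\subsection{The extremal case}\label{extremal}

We keep hypothesis (H), so $n\ge2$.

\begin{lemma}\label{secant}
Let $L$ be a line containing exactly $m\ge2$ points of $Z$, and let $R$ be its generic point. Then no cone of degree $a$ with vertex $R$ containing $Z$ is integral.
\end{lemma}

\begin{proof}
Work over $\Omega$ and project to a fixed general plane. Projection from $R$ sends $L$ to a point $o$, and it sends $Z\setminus L$ injectively to points other than $o$. Suppose that the image of $Z$ lies on an integral curve $D_0$ of degree $a$. The image has $ab-m+1>a^2$ points, since $m\le a$. So no other curve of degree $a$ contains it.

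Let the center of projection approach $R$ along a general line. The images of the points of $Z\cap L$ stay on one line $\ell$, which is a general line through $o$. So the flat limit $\xi_\ell$ of the projections of $Z$ consists of the image of $Z\setminus L$ and the subscheme of $\ell$ of length $m$ supported at $o$. By semicontinuity, $\xi_\ell$ lies on a curve of degree $a$, which must be $D_0$. Also by semicontinuity, it lies on a curve $G_\ell$ of degree $b$ which does not contain $D_0$. By B\'ezout's Theorem, $\xi_\ell=D_0\cap G_\ell$.

The divisors of the $G_\ell$ on the normalization of $D_0$ are effective, of degree $ab$, and supported on a fixed finite set. So two different lines $\ell,\ell'$ give the same divisor. Then $G_\ell/G_{\ell'}$ is constant on $D_0$, and $\xi_\ell=\xi_{\ell'}$. This is impossible for $m\ge2$.
\end{proof}

\begin{proposition}\label{equality}
If $b=n^2+1$, then $n$ is a power of $p$ and $Z$ is projectively equivalent to $\PP^3(\FF_n)$.
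\end{proposition}

\begin{proof}
We have $|Z|=n^3+n^2+n+1$. Suppose first that every plane contains at most $a$ points of $Z$. Take $L$ and $R$ as in Lemma \ref{secant}, and a cone of degree $a$ with vertex $R$ containing $Z$. Its components have degrees $d_i\le n$, with $\sum d_i\le a$. By Lemma \ref{count} and our supposition, each contains at most $\max(ad_i,d_i^3)$ points of $Z\setminus L$. These bounds add up to at most $n^3+a$ if some $d_i$ equals $n$, and to at most $a\max(a,(n-1)^2)\le n^3+a$ otherwise. Hence $|Z|\le n^3+2a$, which is false because $n^2>a$.

So some plane $\Pi$ contains more than $a$ points of $Z$. By Proposition \ref{planes}, every such plane contains exactly $n^2+n+1$ of them, and $A=Z\setminus\Pi$ has the properties stated in part (b) of that proposition. In particular, $N=[I_A]_n$ has dimension $3$, and its nonzero members are smooth at every point of $A$. Identify $\PP^3\setminus\Pi$ with $K^3$. We claim:
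\begin{itemize}
\item[$(*)$] If $z,z'\in A$ are distinct, then every line which meets $A$ and has direction $e=z'-z$ contains exactly $n$ points of $A$.
\end{itemize}

For $w\in K^3$, choose a cone $S_\epsilon\in N\otimes K[\epsilon]$ with vertex $[e+\epsilon w]\in\Pi$ and with $S_0\ne0$. Then
\[
S_\epsilon(z'+\epsilon w)=S_\epsilon(z)=0=S_\epsilon(z').
\]
So $S_0$ is a cone with vertex $[e]$ whose derivative at $z'$ in the direction $w$ vanishes. Since $w$ is arbitrary and $S_0$ is smooth at $z'$, the cones $S_0$ obtained in this way are not all proportional. Hence $N$ has a basis $S,S',S''$ in which $S$ and $S'$ are cones with vertex $[e]$. A line as in $(*)$ lies in $S\cap S'$. Its intersection with $S''$ is therefore a subscheme of $A$, and it consists of $n$ distinct points. This proves $(*)$.

Put the origin at a point of $A$. For $x\in A\setminus\{0\}$, the set $\Lambda_x=\{\lambda\in K\mid\lambda x\in A\}$ has $n$ elements. Let $x,y\in A$ be linearly independent. The plane $Kx+Ky$ contains at most $n^2$ points of $A$, because $A$ is cut out in degree $n$. By $(*)$, the lines $\lambda x+Ky$ with $\lambda\in\Lambda_x$ already contain $n^2$ points of $A$. So do the lines $Kx+\lambda y$ with $\lambda\in\Lambda_y$. Hence
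\[
A\cap(Kx+Ky)=\Lambda_xx+\Lambda_yy ,
\]
and in particular $x+y\in A$.

Applying $(*)$ to the lines $K(x+y)$ and $x+K(x+y)$ gives $\Lambda_x=\Lambda_y$ and $\Lambda_x=1+\Lambda_y$. So $\Lambda=\Lambda_x$ does not depend on $x$, and $1+\Lambda=\Lambda$. For $0\ne\lambda\in\Lambda$ we also have $\Lambda=\Lambda_{\lambda x}=\lambda^{-1}\Lambda$. Thus $\Lambda$ is a subfield $\FF_n$ of $K$, and $A$ is an $\FF_n$-vector space. As $A$ has $n^3$ elements and spans $K^3$, we may assume $A=\FF_n^3$.

Finally, let $v\in\Pi(\FF_n)$. Each of the $n+1$ rational planes through $v$ and the origin contains $n^2>a$ points of $A$. It therefore contains exactly $n+1$ points of $Z\cap\Pi$. If $v\notin Z$, we obtain $(n+1)^2$ distinct points of $Z\cap\Pi$, which is too many. So $Z\cap\Pi=\Pi(\FF_n)$, and $Z=\PP^3(\FF_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A $(1,b)$-geproci set is collinear, and four points lie on two lines. So if $a=b$ then $a\ge3$, and there is nothing more to prove.

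Let $a<b$. The irreducible components of $F$, of degrees $a_i$, partition $Z$ into $(a_i,b)$-geproci sets $Z_i$. Some $Z_i$ lies on no curve of degree $a_i$, and this set satisfies (H). Propositions \ref{planes}(c) and \ref{bound} give $a\ge a_i\ge3$ and $b\le\beta(a_i)\le\beta(a)$. If $b=(a-1)^2+1$, then $b\le(a_i-1)^2+1$ forces $a_i=a$. So $Z=Z_i$, and Proposition \ref{equality} applies.
\end{proof}

\subsection{Examples and questions}

\begin{example}\label{sharpB}
Let $q=p^e$ with $e\ge1$. Kettinger \cite[Theorem 1]{Ket} proved that $\PP^3(\FF_q)$ is $(q+1,q^2+1)$-geproci. No line contains $q^2+1$ of its points, so by Theorem \ref{thmA} it lies on no curve of degree $q+1$. Hence the bound $\beta(q+1)=q^2+1$ is attained. For $p\ge5$, the bound $\beta(3)=4$ is attained by the $D_4$ configuration \cite[Example 3.1.3]{Skew}.
\qed\end{example}

\begin{example}\label{sharpA}
We show that the degree bound in Theorem \ref{thmA} cannot be raised by one. Let $q\ge4$ be a power of $p$, and call points and lines rational if they are defined over $\FF_q$. Let $Q$ be a split smooth quadric over $\FF_q$. Let $L_0,\dots,L_q$ be the rational lines of one ruling, and let $T$ be a rational line of the other. Let $M\not\subset Q$ be a rational line tangent to $Q$ at $T\cap L_0$.

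There are $q^2(q-1)^2/2$ rational lines with no rational point on $Q$. At most $q^2(q-1)/2$ of them meet $M$, so we may choose one, $L$, which does not. Let $Z$ be the set of rational points of $L_1\cup\dots\cup L_q\cup M\cup L$ which are not on $T$. It has $(q+1)^2$ points and lies on a curve of degree $q+2$.

Let $x^{(q)}$ denote the coordinatewise $q$th power. For general $P$, the cone $\det(P,P^{(q)},x,x^{(q)})$ has degree $q+1$ and meets each rational line transversely in its rational points \cite[proof of Theorem 1]{Ket}. On the corresponding plane curve, $\overline Z$ is therefore the divisor cut by $\sum_{i\ge1}\overline{L_i}+\overline M+\overline L-\overline T$. So it is cut out by a form of degree $q+1$, and $Z$ is $(q+1,q+1)$-geproci.

A line other than $L$ and $M$ with $q+1$ points of $Z$ would have at least three points on $Q$, and so would lie on $Q$. But $M$ and the lines of $Q$ each contain at most $q$ points of $Z$. Thus $L$ is the only line with $q+1$ points of $Z$, and $Z$ is of neither type (I) nor type (II).
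\qed\end{example}

\begin{question}
Does the bound $b\le a+q(a-2)$ in Theorem \ref{thmB} also hold for $a\in\{p,p^2\}$? What is the best bound when $a-1$ is not a power of $p$?
\end{question}

\end{document}
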